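\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theo]{Notation}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\PP}{\mathcal{P}}

\title{On the martingale approximation and the quenched invariance principle under the Maxwell--Woodroofe condition:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two main theorems of Cuny and Merlev\`ede (2014). The first is the approximation, with a rate, of the partial sums of a Hilbert-valued stationary sequence by a martingale in $\LL^p$, $p>1$. The second is the quenched weak invariance principle under the Maxwell--Woodroofe condition. Both are obtained in their original generality, with the same martingale and without ergodicity. We write the process as a series of coboundaries, and we control each of them by a deterministic inequality that comes from the trapezoidal rule. No chaining, weak $\LL^p$ space or ergodic theorem with rate is needed, and the only maximal inequality we invoke is Doob's.
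\end{abstract}

\section{Introduction}

The martingale method, which goes back to Gordin \cite{Gor}, reduces limit theorems for stationary sequences to limit theorems for martingales. Maxwell and Woodroofe \cite{MW} showed that it yields the central limit theorem under a mild projective condition. Peligrad and Utev \cite{PU} obtained the weak invariance principle under the same condition, and showed that the condition is sharp. It was then natural to ask whether these results are quenched, that is, whether they hold conditionally on almost every past. Cuny and Merlev\`ede \cite{CM} proved that they are, and our purpose is to simplify the proof. We keep their framework.

\begin{notation}\label{not1}
Let $\theta$ be an invertible, bi-measurable, measure-preserving map of a probability space $(\Omega,\mathcal A,\P)$, with invariant $\sigma$-algebra $\I$. Fix a $\sigma$-algebra $\F_0\subseteq\mathcal A$ such that $\F_i=\theta^{-i}(\F_0)$ is nondecreasing in $i\in\mathbb Z$, and put $\E_i=\E(\cdot|\F_i)$ and $\PP_i=\E_i-\E_{i-1}$. Random variables take values in a real separable Hilbert space $(\HH,|\cdot|)$, and $\|\cdot\|_p$ is the norm of $\LL^p(\HH)$. We set
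\[
S_n(Z)=\sum_{i=1}^n Z\circ\theta^i,\qquad QZ=\E_0(Z\circ\theta).
\]
Throughout, $X_0$ is $\F_0$-measurable, $X_i=X_0\circ\theta^i$ and $S_n=S_n(X_0)$. We write $a\ll b$ when $a\le Cb$ with $C$ depending only on the exponent $p$.
\end{notation}

The Maxwell--Woodroofe condition reads
\begin{equation}\label{MW}
\sum_{n\ge1}\frac{\|\E_0(S_n)\|_2}{n^{3/2}}<\infty .
\end{equation}
Under its $\LL^p$ analogue, Cuny and Merlev\`ede construct an explicit martingale $(M_n)$ and estimate $\|S_n-M_n\|_p$. Under \eqref{MW}, they prove that $\E_0(\max_{k\le n}|S_k-M_k|^2)=o(n)$ almost surely. For this they first treat $\E_0(|S_n-M_n|^2)$, by means of an ergodic theorem with rate proved by chaining. They then insert the maximum, using a conditional form of an inequality of Merlev\`ede and Peligrad \cite{MP} and weak $\LL^2$ bounds for maximal functions attached to all the operators $Q^{2^j}$.

A second proof of the quenched invariance principle, in the ergodic case, is due to Merlev\`ede, Peligrad and Utev \cite{MPU}. It goes through a functional central limit theorem for nonstationary arrays, and rests on a nonstationary form of the dyadic maximal inequality of \cite{PU}. Closely related is the work of Cuny \cite{Cuny}, where a pathwise chaining inequality gives invariance principles in Banach spaces. In all these papers, the maximum is handled by cutting the time interval into blocks of every dyadic length.

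Here the time interval is never cut into blocks. Call $f=g-Qg$ a coboundary. A telescoping sum shows that, under \eqref{MW}, $X_0$ is a series of coboundaries $f_j=g_j-Qg_j$ with $\sum_j(\|f_j\|_2\|g_j\|_2)^{1/2}<\infty$. Our main observation (Proposition \ref{key}) is that, for one coboundary, there is a function $w\ge0$ such that, for all $n$,
\[
\E_0\Bigl(\max_{k\le n}|S_k(f)-S_k(\PP_0g)|^2\Bigr)\le\sum_{i=1}^nQ^iw
\qquad\text{and}\qquad \E(w)\ll\|f\|_2\|g\|_2 .
\]
Such bounds can be added by the Cauchy--Schwarz inequality, and the ordinary ergodic theorem for $Q$ then concludes. The same series gives the rate in $\LL^p$ in a few lines.

Several ingredients are known. The averages in Lemma \ref{dec} are those of Wu and Woodroofe \cite{WW} and of Gordin and Peligrad \cite{GP}. Comparing approximate solutions of the Poisson equation at successive dyadic scales, through a bound like \eqref{energy}, is the idea of \cite{MW}; see also T\'oth \cite{Toth}. The resulting series is a decomposition of the kind used in the $J$-method of real interpolation \cite{BL}. Lemma \ref{sub} is a variant of the subadditivity lemmas of \cite{PU,MPP}. What replaces the chaining is Lemma \ref{path}. It is a truncated discrete form of the classical bound $|u(t)^2-u(0)^2|\le2\int_0^t|uu'|$, and is akin to the telescoping arguments of Garsia type used by Dedecker and Rio \cite{DR}.

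The results used without proof are the inequalities of Doob and Burkholder, the ergodic theorems of Birkhoff and Dunford--Schwartz, and the functional central limit theorem for martingales. The two theorems are stated in Section \ref{main} and proved in Section \ref{proofs}. The Appendix contains two standard facts, with their proofs.

\section{Main results}\label{main}

\begin{notation}
For $p>1$, we put $p'=\min(2,p)$, $r=\max(2,p)$ and $q=r/p'$.
\end{notation}

\subsection{The approximation in $\LL^p(\HH)$}

The following is Theorem 2.3 of \cite{CM}.

\begin{theo}\label{thA}
Let $p>1$ and $X_0\in\LL^p(\HH)$ be such that
\begin{equation}\label{MWp}
\sum_{n\ge1}\frac{\|\E_0(S_n)\|_p}{n^{1+1/r}}<\infty .
\end{equation}
Then $\sum_{n\ge0}\bigl\|\sum_{k\ge n}(k+1)^{-1}\PP_0(X_k)\bigr\|_p<\infty$. In particular, $\sum_{n\ge0}\bigl|\sum_{k\ge n}(k+1)^{-1}\PP_0(X_k)\bigr|$ converges in $\LL^p$. The martingale defined by
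\begin{equation}\label{defD}
D=\sum_{n\ge0}\sum_{k\ge n}\frac{\PP_0(X_k)}{k+1},\qquad M_n=S_n(D),
\end{equation}
satisfies, for every $n\ge1$,
\begin{equation}\label{rate}
\|S_n-M_n\|_p\ll n^{1/p'}\sum_{k\ge[n^q]}\frac{\|\E_0(S_k)\|_p}{k^{1+1/r}} .
\end{equation}
\end{theo}

\subsection{The conditional approximation and the quenched invariance principle}

For the invariance principle we take $\HH=\R$ and assume, as in \cite{CM}, that $\P$ has a regular conditional probability $(\P_\omega)_{\omega\in\Omega}$ given $\F_0$. The corresponding expectations are denoted by $\E_\omega$. Let $W$ be the Wiener measure on $(C([0,1]),\|\cdot\|_\infty)$, and let
\[
W_n(t)=n^{-1/2}\bigl(S_{[nt]}+(nt-[nt])X_{[nt]+1}\bigr),\qquad 0\le t\le1 .
\]
The next statement is Theorem 2.7 of \cite{CM}, together with the Hilbert-valued extension indicated there.

\begin{theo}\label{thB}
Let $X_0\in\LL^2(\HH)$ satisfy \eqref{MW}, so that Theorem \ref{thA} applies with $p=2$. Then
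\begin{equation}\label{quen}
\frac1n\,\E_0\Bigl(\max_{1\le k\le n}|S_k-M_k|^2\Bigr)\longrightarrow0\qquad\P\text{-a.s.}
\end{equation}
If $\HH=\R$, both $n^{-1}\E(S_n^2|\I)$ and $n^{-1}\E_0(S_n^2)$ converge in $\LL^1$ to $\eta=\E(D^2|\I)$. Moreover, for all $\omega$ in a set of probability one, and for all bounded continuous $\varphi:C([0,1])\to\R$,
\begin{equation}\label{wip}
\lim_{n\to\infty}\E_\omega\bigl(\varphi(W_n)\bigr)=\int\varphi\bigl(z\sqrt{\eta(\omega)}\bigr)\,W(dz).
\end{equation}
\end{theo}

\section{Proof of the main results}\label{proofs}

In this section $p>1$, condition \eqref{MWp} holds, and $\B$ is the space of $\F_0$-measurable elements of $\LL^p(\HH)$. The operator $Q$ is a contraction of $\B$, and $Q^kZ=\E_0(Z\circ\theta^k)$. Hence $\E_0(S_k)=(Q+\dots+Q^k)X_0$, and
\begin{equation}\label{cocycle}
\E_0(S_{k+l})=\E_0(S_k)+Q^k\E_0(S_l).
\end{equation}
For $g\in\B$ we have $g=\PP_0g+(Qg)\circ\theta^{-1}$. This gives Gordin's decomposition
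\begin{equation}\label{gordin}
S_n(g-Qg)=S_n(\PP_0g)+R_n(g),\qquad\text{where } R_n(g)=Qg-(Qg)\circ\theta^n .
\end{equation}

Burkholder's inequality \cite{Bu} states that, for a finite sequence $(d_i)$ of martingale differences in $\LL^p(\HH)$, the norms $\|\sum d_i\|_p$ and $\|(\sum|d_i|^2)^{1/2}\|_p$ are equivalent, with constants depending only on $p$. We use it in the usual form
\begin{equation}\label{burk}
\Bigl(\sum_i\|d_i\|_p^r\Bigr)^{1/r}\ll\Bigl\|\sum_id_i\Bigr\|_p\ll\Bigl(\sum_i\|d_i\|_p^{p'}\Bigr)^{1/p'} ,
\end{equation}
which follows by comparing the $\ell^2$ and $\ell^p$ norms and by Minkowski's inequality in $\LL^{p/2}$ (reversed if $p<2$). Finally, for integers $j,J\ge0$, put
\[
b_j=2^{-j/r}\max_{1\le k\le2^j}\|\E_0(S_k)\|_p,\qquad\beta_J=\sum_{j\ge J}b_j .
\]

\begin{lem}\label{sub}
We have $\beta_J\ll\sum_{l\ge2^J}l^{-1-1/r}\|\E_0(S_l)\|_p$. In particular, $\beta_0<\infty$ and $\beta_J\to0$.
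\end{lem}

\begin{proof}
Let $a_k=\|\E_0(S_k)\|_p$ and $m=2^j$. By \eqref{cocycle}, $a_k\le a_l+a_{k+l}$. For $k\le m$, averaging over $m\le l<2m$ gives $a_k\le\frac2m\sum_{m\le l<3m}a_l$. Thus $b_j\ll\sum_{m\le l<3m}l^{-1-1/r}a_l$. It remains to note that an integer lies in at most two of the intervals $[2^j,3\cdot2^j)$.
\end{proof}

\begin{lem}\label{dec}
Let $Y_j=2^{-j}\E_0(S_{2^j})$ and $f_j=Y_j-Y_{j+1}$. There are $g_j,G_J\in\B$ such that, for all $j,J\ge0$,
\begin{equation}\label{series}
X_0=(I-Q)G_J+Y_J,\qquad Y_J=\sum_{j\ge J}f_j\ \text{ in }\B,\qquad f_j=(I-Q)g_j ,
\end{equation}
and each of the numbers $2^j\|Y_j\|_p$, $2^j\|f_j\|_p$, $\|g_j\|_p$ and $\|QG_j\|_p$ is at most $2^{j/r}b_j$.
\end{lem}

\begin{proof}
Write $V_k=I+Q+\dots+Q^{k-1}$, so that $I-Q^k=(I-Q)V_k$, and let $m=2^j$. We have $X_0-Y_j=\frac1m\sum_{k=1}^m(I-Q^k)X_0$, and $f_j=\frac12(I-Q^m)Y_j$ by \eqref{cocycle}. We may therefore take
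\[
G_j=\frac1m\sum_{k=1}^mV_kX_0,\qquad g_j=\frac12V_mY_j .
\]
The bounds follow from $\|f_j\|_p\le\|Y_j\|_p$, $\|g_j\|_p\le m\|Y_j\|_p$ and $QV_kX_0=\E_0(S_k)$. They imply $\|Y_j\|_p\le b_j\to0$, so the series telescopes to $Y_J$.
\end{proof}

The last lemma identifies the series \eqref{defD} for a coboundary.

\begin{lem}\label{T}
For $n\ge0$, the formula $T_nZ=\sum_{k\ge n}(k+1)^{-1}\PP_0Q^kZ$ defines a bounded operator on $\B$. If $g\in\B$ and $f=g-Qg$, then for every integer $m\ge1$,
\[
\sum_{n\ge0}\|T_nf\|_p\ll m^{-1/r}\bigl(m\|f\|_p+\|g\|_p\bigr),\qquad\text{and}\qquad\sum_{n\ge0}T_nf=\PP_0g .
\]
\end{lem}

\begin{proof}
By stationarity, $\|\PP_0Q^kZ\|_p=\|\PP_{-k}Z\|_p$. Since $\sum_{k=0}^K\PP_{-k}Z=Z-\E_{-K-1}Z$, inequality \eqref{burk} gives $(\sum_{k\ge0}\|\PP_0Q^kZ\|_p^r)^{1/r}\ll\|Z\|_p$. By H\"older's inequality,
\begin{equation}\label{holder}
\sum_{k\ge n}\frac{\|\PP_0Q^kZ\|_p}{k+1}\ll(n+1)^{-1/r}\|Z\|_p .
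\end{equation}
So $T_n$ is bounded, and $\sum_{n<m}\|T_nf\|_p\ll m^{1-1/r}\|f\|_p$. Next, with $y_k=\PP_0Q^kg$,
\[
T_nf=\sum_{k\ge n}\frac{y_k-y_{k+1}}{k+1}=\frac{y_n}{n+1}-\sum_{k>n}\frac{y_k}{k(k+1)} .
\]
A given $k$ occurs in the last sum for exactly $k$ values of $n\ge0$. Hence, by \eqref{holder},
\[
\sum_{n\ge m}\|T_nf\|_p\le2\sum_{k\ge m}\frac{\|y_k\|_p}{k+1}\ll m^{-1/r}\|g\|_p ,
\]
and, all the series being absolutely convergent, $\sum_{n\ge0}T_nf=\sum_{n\ge0}\frac{y_n}{n+1}-\sum_{k\ge1}\frac{y_k}{k+1}=y_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thA}}

Lemma \ref{T} with $m=2^j$ gives $\sum_n\|T_nf_j\|_p\ll b_j$. By \eqref{series}, for any $J\ge0$,
\[
\sum_{k\ge n}\frac{\PP_0(X_k)}{k+1}=T_nX_0=T_n(I-Q)G_J+\sum_{j\ge J}T_nf_j .
\]
Applying Lemma \ref{T} to $G_J$ as well, we get $\sum_n\|T_nX_0\|_p<\infty$, which is the first assertion. Summing over $n$, we obtain
\begin{equation}\label{D}
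D=\PP_0G_J+\sum_{j\ge J}\PP_0g_j,\qquad\|D-\PP_0G_J\|_p\ll\beta_J .
\end{equation}
Now, by \eqref{gordin} and \eqref{series},
\begin{equation}\label{rem}
S_n-M_n=R_n(G_J)+S_n(Y_J)-S_n(D-\PP_0G_J).
\end{equation}
The last term is a martingale, so that \eqref{burk} yields
\[
\|S_n-M_n\|_p\ll\|QG_J\|_p+n\|Y_J\|_p+n^{1/p'}\beta_J .
\]
Choose $J$ with $[n^q]\le2^J<2[n^q]$. Then $n\le2^J$, and by Lemma \ref{dec} each of the first two terms is at most $2^{J/r}b_J\le2n^{1/p'}\beta_J$. Lemma \ref{sub} gives \eqref{rate}. \qed

\subsection{Proof of Theorem \ref{thB}}

From now on $p=r=2$. We write $R_n^*(g)=\max_{1\le k\le n}|R_k(g)|$.

\begin{prop}\label{key}
Let $g\in\B$ and $f=g-Qg$. There is an $\F_0$-measurable function $w\ge0$ such that $\E(w)\le152\,\|f\|_2\|g\|_2$ and, for every $n\ge1$,
\[
\E_0\bigl(R_n^*(g)^2\bigr)\le\sum_{i=1}^nQ^iw\qquad\P\text{-a.s.}
\]
\end{prop}

We first deduce the theorem. Inserting the series \eqref{series} and \eqref{D} in \eqref{rem} and using \eqref{gordin}, we get $S_k-M_k=R_k(G_J)+\sum_{j\ge J}R_k(g_j)$. This series converges in $\LL^2(\HH)$, hence almost surely along a subsequence. Therefore
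\begin{equation}\label{split}
\max_{1\le k\le n}|S_k-M_k|\le R_n^*(G_J)+\sum_{j\ge J}R_n^*(g_j)\qquad\P\text{-a.s.}
\end{equation}
We discard the indices $j$ with $b_j=0$, for which $g_j=0$. Let $w_j$ be the function that Proposition \ref{key} associates with $g_j$. By Lemma \ref{dec}, $\E(w_j)\le152\,b_j^2$, so $v=\sum_{j\ge0}w_j/b_j$ is integrable. By the Cauchy--Schwarz inequality,
\[
\E_0\biggl(\Bigl(\sum_{j\ge J}R_n^*(g_j)\Bigr)^2\biggr)\le\beta_J\sum_{j\ge J}\frac{\E_0(R_n^*(g_j)^2)}{b_j}\le\beta_J\sum_{i=1}^nQ^iv .
\]
Moreover, $R_n^*(G_J)\le2\max_{0\le k\le n}|QG_J|\circ\theta^k$. Applying Lemma \ref{erg}(i) to $v$ and Lemma \ref{erg}(ii) to $|QG_J|^2$, we deduce from \eqref{split} that
\[
\limsup_{n\to\infty}\frac1n\,\E_0\Bigl(\max_{1\le k\le n}|S_k-M_k|^2\Bigr)\le2\beta_J\,\E(v|\I)\qquad\P\text{-a.s.}
\]
Letting $J\to\infty$ proves \eqref{quen}.

Let now $\HH=\R$. By Lemma \ref{mart}, the remaining assertions hold for $(M_n)$ and its polygonal process $\widetilde W_n$. By \eqref{rate}, $\|S_n-M_n\|_2=o(\sqrt n)$. Since $\|M_n\|_2=\sqrt n\|D\|_2$, it follows that $\|S_n^2-M_n^2\|_1=o(n)$, which gives the two limits in $\LL^1$. Finally, \eqref{quen} says that $\E_\omega(\|W_n-\widetilde W_n\|_\infty^2)\to0$ for almost every $\omega$, and \eqref{wip} follows. \qed

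\medskip
Proposition \ref{key} comes from the following deterministic inequality.

\begin{lem}\label{path}
Let $u_0,\dots,u_n$ and $h_0,\dots,h_n$ be points of $\HH$ such that $|u_i-h_i|\le\mu$ for all $i$. Then, for every $k\le n$,
\[
|u_k-u_0|\le2\mu+\sqrt{2\Sigma},\qquad\text{where }\Sigma=\sum_{i=1}^n|u_i-u_{i-1}|\bigl(|h_{i-1}|+|h_i|\bigr).
\]
\end{lem}

\begin{proof}
Projecting orthogonally on a one-dimensional subspace containing $u_k-u_0$, we may assume that $\HH=\R$. The function $\psi(t)=(|t|-\mu)^+$ is even and convex, and $\psi(u_i)\le|h_i|$. The trapezoidal rule overestimates the integral of a convex function, so
\[
\Bigl|\int_{u_0}^{u_k}\psi\Bigr|\le\sum_{i=1}^k\Bigl|\int_{u_{i-1}}^{u_i}\psi\Bigr|\le\frac\Sigma2 .
\]
On the other hand, with $c=(u_0+u_k)/2$ and $\ell=|u_k-u_0|/2$, evenness and convexity give
\[
\Bigl|\int_{u_0}^{u_k}\psi\Bigr|=\int_0^\ell\bigl(\psi(t+c)+\psi(t-c)\bigr)\,dt\ge2\int_0^\ell\psi(t)\,dt=\bigl((\ell-\mu)^+\bigr)^2 .
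\]
Hence $\ell\le\mu+\sqrt{\Sigma/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Put $h=Qg$ and $d=\PP_0g$, and let
\[
h_k=h\circ\theta^k,\qquad u_k=h-S_k(f),\qquad\mu=\max_{1\le k\le n}|S_k(d)| .
\]
By \eqref{gordin}, $h_k-u_k=S_k(d)$. So Lemma \ref{path} applies and gives $|S_k(f)|\le2\mu+\sqrt{2\Sigma}$, where $\Sigma=S_n\bigl(|f|(|\E_{-1}g|+|h|)\bigr)$ because $h\circ\theta^{-1}=\E_{-1}g$. Since $R_k(g)=S_k(f)-S_k(d)$,
\[
R_n^*(g)^2\le\bigl(3\mu+\sqrt{2\Sigma}\bigr)^2\le18\mu^2+4\Sigma .
\]
Doob's inequality, applied to the martingales $(\mathbf 1_AS_k(d))_{k\ge0}$ for $A\in\F_0$, gives $\E_0(\mu^2)\le4\sum_{i=1}^nQ^i(|d|^2)$. The desired inequality therefore holds with
\[
w=72|d|^2+4|f|\bigl(|\E_{-1}g|+|h|\bigr).
\]
By orthogonality, and since $\|h\|_2=\|\E_{-1}g\|_2\le\|g\|_2$,
\begin{equation}\label{energy}
\|d\|_2^2=\|g\|_2^2-\|h\|_2^2\le2\|g-h\|_2\|g\|_2=2\|f\|_2\|g\|_2 .
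\end{equation}
Thus $\E(w)\le(144+8)\|f\|_2\|g\|_2$.
\end{proof}

\appendix
\section{Auxiliary results}

Both lemmas below are well known; see \cite[Lemma 7.1]{DMP} for the first, and \cite{DL} for the ergodic case of the second.

\begin{lem}\label{erg}
Let $Z$ be real, integrable and $\F_0$-measurable.
\begin{itemize}
\item[(i)] $\E(Z|\I)$ has an $\F_0$-measurable version, and $n^{-1}\sum_{i=1}^nQ^iZ\to\E(Z|\I)$ a.s.\ and in $\LL^1$.
\item[(ii)] If $Z\ge0$, then $\E_0(\max_{0\le k\le n}Z\circ\theta^k)=o(n)$ a.s.
\end{itemize}
\end{lem}

\begin{proof}
(i) The measurability follows from Birkhoff's theorem for $\theta^{-1}$. Applying $\E_0$ to the $\LL^1$ convergence $n^{-1}S_n(Z)\to\E(Z|\I)$ then gives the limit in $\LL^1$. By the Dunford--Schwartz theorem \cite{Kr}, the Ces\`aro averages of an operator that contracts $\LL^1$ and $\LL^\infty$ converge almost surely on every integrable function. This applies to $Q$.

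(ii) For $K>0$, the maximum is at most $Z+K+S_n((Z-K)^+)$. By (i),
\[
\limsup_{n\to\infty}\frac1n\,\E_0\Bigl(\max_{0\le k\le n}Z\circ\theta^k\Bigr)\le\E\bigl((Z-K)^+|\I\bigr)\qquad\text{a.s.},
\]
and the right-hand side decreases to $0$ as $K\to\infty$.
\end{proof}

We use the following case of McLeish's theorem \cite[Theorem 3.2]{McL}. Let $(\xi_k)_{k\ge1}$ be square integrable martingale differences such that $\E(\max_{k\le n}\xi_k^2)=o(n)$ and $n^{-1}\sum_{k\le n}\xi_k^2\to\sigma^2$ a.s., where $\sigma>0$ is a constant. Then the polygonal process of their partial sums, normalized by $\sqrt n$, converges in law in $C([0,1])$ to $\sigma$ times a Brownian motion.

\begin{lem}\label{mart}
Let $D\in\LL^2$ be real and $\F_0$-measurable, with $\E_{-1}D=0$. Put $M_n=S_n(D)$ and $\eta=\E(D^2|\I)$. Then $\E(M_n^2|\I)=n\eta$, and $n^{-1}\E_0(M_n^2)\to\eta$ a.s.\ and in $\LL^1$. Moreover, \eqref{wip} holds for the process $\widetilde W_n$ obtained by replacing $X_0$ with $D$ in $W_n$.
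\end{lem}

\begin{proof}
Write $D_k=D\circ\theta^k$. For $i<k$ we have $Q(D_{i-k}D_0)=0$, so $\E(D_iD_k|\I)=\E(D_{i-k}D_0|\I)=0$ by Lemma \ref{erg}(i). Hence $\E(M_n^2|\I)=n\eta$. The same lemma applies to $\E_0(M_n^2)=\sum_{k=1}^nQ^k(D^2)$, and allows us to take $\eta$ to be $\F_0$-measurable.

For a fixed integrable $Z$, we have $\E_\omega(Z)=\E_0(Z)(\omega)$ for almost every $\omega$. Using this for countably many $Z$, we find a set of probability one on which the following hold.
\begin{itemize}
\item[(a)] Under $\P_\omega$, the $D_k$, $k\ge1$, are square integrable martingale differences for their natural filtration. Indeed, it suffices to have $\E_\omega(D_k\mathbf 1_A)=0$ for the sets $A=\{D_1\le t_1,\dots,D_{k-1}\le t_{k-1}\}$ with $t_i\in\mathbb Q\cup\{+\infty\}$.
\item[(b)] $\E_\omega(\max_{1\le k\le n}D_k^2)=o(n)$ and $n^{-1}\E_\omega(M_n^2)\to\eta(\omega)$, by Lemma \ref{erg}.
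\item[(c)] $n^{-1}\sum_{k=1}^nD_k^2\to\eta(\omega)$ $\P_\omega$-a.s. Indeed, the exceptional set in Birkhoff's theorem is $\P_\omega$-null, and $\P_\omega(\eta\le t)=\mathbf 1_{\{\eta(\omega)\le t\}}$ for all rational $t$.
\end{itemize}
If $\eta(\omega)>0$, McLeish's theorem applies under $\P_\omega$. If $\eta(\omega)=0$, Doob's inequality and (b) give $\E_\omega(\|\widetilde W_n\|_\infty^2)\to0$.
\end{proof}

\end{document}
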